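\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\a{\alpha}\def\b{\beta}\def\e{\epsilon}
\def\ad{\dot\alpha}\def\bd{\dot\beta}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cI{\mathcal I}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Regular Particle Solutions and the Vasiliev Gauge\\[6pt] in Higher Spin Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct exact solutions of Vasiliev's four-dimensional equations whose Weyl zero-form is an arbitrary finite superposition of massless particle modes of the Type A or Type B model, subject to a bound on the amplitude in the former case. The solutions are given in closed form. Their normal ordered symbols are entire in the twistor variables at every point of $AdS_4$ and belong to an associative algebra. A regular gauge function puts their linearization into canonical Fronsdal form, and the Vasiliev gauge can be imposed to all orders in perturbation theory up to any fixed power of $Z$. We also prove two obstructions. Analyticity and associativity exclude every other pairing of parity phase and particle spectrum, and they exclude the exact Vasiliev gauge for every nonzero particle state.
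\end{abstract}

\tableofcontents

\section{Introduction}

Vasiliev's equations \cite{V92,V99} describe interacting higher spin (HS) fields by means of master fields that depend on spacetime and on two noncommutative twistor variables, $Y$ and $Z$. Two things are asked of these fields. Their normal ordered symbols should be analytic at $Y=Z=0$, since the spacetime fields are their Taylor coefficients. They should also lie in an associative algebra, since gauge invariance and integrability depend on it.

For the massless particles of the theory, the two requirements have been hard to reconcile. The regularity theorem of \cite{PV} covers polynomial data, and the larger class of \cite{V15} closes only if certain star products converge. Particle modes are Gaussians for which some star products diverge \cite{IS08,Ithesis}; related divergences and their regularization are studied in \cite{GY,CS,BKST}. Recent results on functional classes \cite{T} concern $Z$-independent functions. The factorization method \cite{IS11,IS17} does complete particle modes to exact solutions, but in a holomorphic gauge where the twistor space connection has poles.

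Iazeolla, Sezgin and Sundell \cite[Section 7]{ISS}, following \cite{IS17}, removed these poles at first order for the scalar ground state by passing to the Vasiliev gauge. They proposed that analyticity and associativity can be achieved to all orders, as part of a set of dual boundary conditions. They left open whether the Vasiliev gauge can be kept or must be modified. De Filippi, Iazeolla and Sundell then extended the first order map to general particle and black hole modes and to relaxed and rotated Vasiliev gauges \cite{DIS19,DIS21}. To our knowledge, regular master fields for particle states have not been obtained in this scheme beyond first order.

The aim of this paper is to solve the twistor space part of this problem for particle states. We keep the Weyl zero-form of the factorization method but give up holomorphicity, so that the holomorphic and antiholomorphic sources can cancel each other's singularities. The resulting deformed oscillators are
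\be
S^\pm_\a=G^{\pm1}\star z^\pm_\a\star G^{\pm1}\ ,\qquad G=\exp_\star\left(-\tfrac12\operatorname{arsinh}_\star\rho\right)\ ,
\ee
where $z^\pm_\a$ are linear combinations of $z$ and $\bar z$, and $\rho$ is linear in the Weyl zero-form. They are entire in $(Y,Z)$ and smooth throughout $AdS_4$, for modes of all spins. We then show that the Vasiliev gauge does have to be modified, but only at an order in $Z$ that can be taken as high as one likes. The precise statement is in Section 2.3.

The cancellation takes place in the Type A model with the $\Delta=1$ multiplet and in the Type B model with the $\Delta=2$ multiplet, and we prove that no gauge achieves it otherwise. These two cases are already known as the ones whose boundary conditions preserve HS symmetry \cite{SS03,V12,CMSY}. Here they are selected by regularity in twistor space at a single bulk point.

Some limits of the result should be stated. We treat finite superpositions of particle modes, without black hole modes in the initial data. We construct the regular solution directly, and not the singular gauge transformation that would lead to it from the holomorphic gauge. We do not determine the fall-off of the nonlinear corrections near the boundary, which is the spacetime part of the proposal in \cite{ISS}, and we make no claim about the locality of vertices.

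\section{Vasiliev Equations and Particle States}

\subsection{Bosonic model in $AdS$}

Let $Y_A=(y_\a,\bar y_{\ad})$ and $Z_A=(z_\a,\bar z_{\ad})$. We use $u^\a=\e^{\a\b}u_\b$, $\e^{12}=\e_{12}=1$, $uv=u^\a v_\a$ and $UV=uv+\bar u\bar v$. The normal ordered product is
\be
(f\star g)(Z;Y)=\int\frac{d^4U\,d^4V}{(2\pi)^4}\,e^{iVU}f(Z+U;Y+U)\,g(Z-V;Y+V)\ ,
\label{star}
\ee
normalized so that $1$ is the unit. With $\partial^Y_A=\partial/\partial Y^A$ and $\partial^Z_A=\partial/\partial Z^A$, it gives
\be
\begin{aligned}
Y_A\star f&=(Y_A+i\partial^Y_A-i\partial^Z_A)f\ ,&\qquad f\star Y_A&=(Y_A-i\partial^Y_A-i\partial^Z_A)f\ ,\\
Z_A\star f&=(Z_A+i\partial^Y_A-i\partial^Z_A)f\ ,& f\star Z_A&=(Z_A+i\partial^Y_A+i\partial^Z_A)f\ ,\\
\kappa\star f&=\kappa\, f|_{(y,z)\to(z,y)}\ ,& f\star\kappa&=\kappa\, f|_{(y,z)\to(-z,-y)}\ ,
\end{aligned}
\label{rules}
\ee
where $\kappa=e^{iyz}$, and likewise for $\bar\kappa=e^{i\bar y\bar z}$. We put $\pi(f)=\kappa\star f\star\kappa$ and $\Gamma=\kappa\star\bar\kappa$. The rules \eqref{rules} make sense on the space $\cO$ of germs of analytic functions at $Y=Z=0$. Left and right multiplications by $Y_A$ and $Z_A$ generate all differential operators with polynomial coefficients. In particular
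\be
2Y_Af=\{Y_A,f\}_\star-[Z_A,f]_\star\ ,\qquad 2Z_Af=\{Z_A,f\}_\star-[Y_A,f]_\star\ .
\label{point}
\ee

We trade the Weyl zero-form $B$ for $K=B\star\kappa$ and the twistor space connection $V_A$ for $S_A=Z_A-2iV_A$. The field equations are
\be
dW+W\star W=0\ ,\qquad dK+[W,K]_\star=0\ ,\qquad dS_A+[W,S_A]_\star=0\ ,
\label{xeq}
\ee
\be
\begin{gathered}
\{S_\a,K\}_\star=[\bar S_{\ad},K]_\star=[S_\a,\bar S_{\ad}]_\star=0\ ,\\
[S_\a,S_\b]_\star=-2i\e_{\a\b}(1-bK)\ ,\qquad
[\bar S_{\ad},\bar S_{\bd}]_\star=-2i\e_{\ad\bd}(1-\bar bK\star\Gamma)\ ,
\end{gathered}
\label{zeq}
\ee
where $d$ is the spacetime differential and $|b|=1$. The Type A and Type B models have $b^2=1$ and $b^2=-1$. The kinematic conditions say that $\Gamma$ commutes with $W$ and $K$ and anticommutes with $S_A$, and that
\be
W^\dagger=-W\ ,\qquad K^\dagger=K\star\Gamma\ ,\qquad S_\a^\dagger=-\bar S_{\ad}\ ,
\ee
where $y^\dagger=\bar y$ and $z^\dagger=-\bar z$. The minimal model also requires $\tau(W,K,S_A)=(-W,K,-iS_A)$, where $\tau f(Z;Y)=f(-iZ;iY)$. The Vasiliev gauge is $Z^AS_A=0$, with the pointwise product.

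By $AdS_4$ we mean the universal cover. The vacuum has $K=0$, $S_A=Z_A$ and $W=W_0$, the usual flat connection quadratic in $Y$, taken in a global Lorentz frame.

\subsection{Particle states}

For any spinor $U_A=(u_\a,\bar u_{\ad})$ define
\be
\tilde u_1=i\bar u_2\ ,\qquad \tilde u_2=-i\bar u_1\ ,\qquad u^\pm_\a=\tfrac12(u_\a\mp\tilde u_\a)\ .
\ee
Then $\pi(y^\pm)=-y^\mp$ and $\pi(z^\pm)=-z^\mp$. Polynomials $f(Y)$ act as Weyl ordered operators $\hat f$ on the Fock space $\cF$ of two oscillators, with
\be
\hat y^-_\a=a_\a\ ,\qquad \hat y^+_1=-ia_2^*\ ,\qquad \hat y_2^+=ia_1^*\ ,\qquad [a_\a,a^*_\b]=\delta_{\a\b}\ .
\label{fock}
\ee
Let $|m\rangle$, $m=(m_1,m_2)$, be the occupation number basis, and put $|m|=m_1+m_2$, $N=\sum_\a a^*_\a a_\a$ and $\gamma=(-1)^N$. We write $\Psi(Y)$ for the Weyl symbol of an operator $\Psi$.

Both $W_0$ and $\pi(W_0)$ are flat $\mathfrak{sp}(4,\mathbb R)$ connections. Hence there are smooth maps $L_0,L_1$ from $AdS_4$ to the metaplectic group, which acts unitarily on $\cF$, with
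\be
L_j^{-1}dL_j=\widehat{\pi^j(W_0)}\ ,\qquad L_j(x_0)=1\ ,\qquad j=0,1\ ,
\ee
at a base point $x_0$. On polynomials, $\pi$ turns conjugation by $L_0$ into conjugation by $L_1$. Define
\be
e^{jk}_{mn}(x)=\kappa^{\star j}\star\big(L_j^{-1}|m\rangle\langle n|L_k\big)(Y)\star\kappa^{\star k}\ .
\ee
These are polynomials times Gaussians, independent of $Z$ if $j=k$. They multiply as
\be
e^{jk}_{mn}\star e^{j'k'}_{m'n'}=\delta^{kj'}\delta_{nm'}\,e^{jk'}_{mn'}\ .
\label{table}
\ee
This is the multiplication law of singleton and anti-singleton operators used in \cite{IS11,IS17,DIS19}; we return to it in Section 3.

A \emph{particle datum} is a finite sum $c=\sum c_{mn}|m\rangle\langle n|$ with $\gamma c=c\gamma$. It defines a real solution $C(Y|x)$ of the free zero-form equation through
\be
K_c:=C\star\kappa=\sum_{m,n}\left(c_{mn}\,e^{01}_{mn}+\overline{c_{nm}}\,e^{10}_{mn}\right)\ .
\ee
By the Flato--Fronsdal theorem \cite{FF,IS08}, data with $\gamma c=c$ span the modes of the $\Delta=1$ scalar and of one massless field of each spin $s\ge1$. Data with $\gamma c=-c$ do the same with the $\Delta=2$ scalar. The example in \cite{ISS} is $c\propto|0\rangle\langle0|$.

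\subsection{Admissible symbols and the main result}

Let $\cP$ be the algebra generated by $Y_A$, $Z_A$ and $\Gamma$. We call a subspace $\cB\subset\cO$ \emph{admissible at $x$} if it contains $\cP$ and the $e^{jk}_{mn}(x)$, and carries an associative product that agrees with \eqref{table} and, whenever one factor is in $\cP$, with \eqref{rules}. This is how we make precise the analyticity and associativity conditions of \cite{ISS}. All other products may be regularized in any way. A superscript $(1)$ denotes the first order in $c$, and $\|c\|$ is the operator norm.

\begin{theorem}
At each $x\in AdS_4$ there is an admissible algebra $\cA_x$ of entire functions of $(Y,Z)$ such that the following holds for every particle datum $c$.
\begin{enumerate}
\item[(a)] Suppose that $\gamma c=b^2c$ with $b^2=\pm1$, and that $\|c\|\le1$ if $b^2=1$. Then \eqref{xeq}, \eqref{zeq} and the kinematic conditions have an exact solution with values in $\cA_x$, smooth on all of $AdS_4$, with $W=W_0$ and $B=C$. It solves the minimal model if $\tau(K_c)=K_c$.
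\item[(b)] An exact gauge transformation with values in $\cA_x$ maps this solution to one whose linearization at $Z=0$ obeys the canonical unfolded Fronsdal equations with Weyl tensors $C$. For each $n\ge1$, a perturbatively defined gauge transformation with coefficients in $\cA_x$ achieves $Z^AS_A=O(Z^{n+1})$ to all orders in $c$. Both are smooth on $AdS_4$.
\item[(c)] Let $b^2=\pm1$ and fix $x$. Every formal deformation of $(K,S_A)=(0,Z_A)$ that obeys \eqref{zeq} and the kinematic conditions, and has coefficients in the ideal $\cI_x\subset\cA_x$ of Section 3, is gauge equivalent to the solution (a) with $c$ replaced by a formal series of particle data.
\item[(d)] Let $c\ne0$ and let $b$ be any phase. Suppose that at some point some admissible algebra contains a solution $S^{(1)}_A$ of the linearization of \eqref{zeq} with $K^{(1)}=K_c$. Then $\gamma c=b^2c$, and $Z^AS^{(1)}_A$ does not vanish identically.
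\end{enumerate}
\end{theorem}

We construct $\cA_x$ in Section 3. Part (a) is proved in Section 4, part (d) in Section 5, and parts (b) and (c) in Section 6.

\section{An Associative Algebra of Entire Symbols}

We use standard facts about Weyl quantization and the metaplectic representation \cite{Folland}. Let $p_r$ project onto the level $N=r$, with $p_{-1}=0$. Let $\cT$ consist of the operators $T$ such that, for some $d$ and all $l$,
\be
\|p_rTp_s\|\le C_l\,(1+r+s)^d\,(1+|r-s|)^{-l}\ .
\label{T}
\ee
This is a $*$-algebra of continuous operators on the space $\cS\subset\cF$ of Schwartz vectors. It contains the oscillators and all bounded functions of $N$.

Call a spinor $P$ real if $\bar p$ is the complex conjugate of $p$. For such $P$ the operators $D(P)=\exp(iP^A\hat Y_A)$ are unitary, with $D(P)D(P')=e^{iPP'}D(P+P')$ and $\gamma D(P)\gamma=D(-P)$. The Weyl symbol is $\Psi(Y)=4\tr[\gamma\Psi D(Y)]$. For $\Psi=|u\rangle\langle v|$ and $T\in\cT$ define
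\be
\sigma(\Psi,T)=4\,e^{\frac i2YZ}\,\langle v|D(X_+)\,T\gamma\,D(X_-)|u\rangle\ ,\qquad X_\pm=\tfrac12(Z\pm Y)\ ,
\label{sigma}
\ee
and extend linearly in $\Psi$. Then $\sigma(\Psi,1)=\Psi(Y)$. We only use vectors $u,v$ of the form $L_j^{-1}|m\rangle$. Their wave functions are polynomials times Gaussians, so $D(P)u$ is an $\cS$-valued function that is entire in $P$ and smooth in $x$. Therefore \eqref{sigma} is entire in $(Y,Z)$ and smooth on $AdS_4$.

Applying \eqref{rules} to \eqref{sigma} and using the group law of $D$ gives
\be
\begin{aligned}
Y_A\star\sigma(\Psi,T)&=\sigma(\hat Y_A\Psi,T)\ ,&\qquad \sigma(\Psi,T)\star Y_A&=\sigma(\Psi\hat Y_A,T)\ ,\\
Z_A\star\sigma(\Psi,T)&=-\sigma(\Psi,T\hat Y_A)\ ,& \sigma(\Psi,T)\star Z_A&=-\sigma(\Psi,\hat Y_AT)\ ,\\
\Gamma\star\sigma(\Psi,T)&=\sigma(\gamma\Psi,T\gamma)\ ,& \sigma(\Psi,T)\star\Gamma&=\sigma(\Psi\gamma,\gamma T)\ .
\end{aligned}
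\label{action}
\ee
Moreover, the integral \eqref{star} over real $U,V$ converges absolutely for real $Y,Z$, and
\be
\sigma(\Psi,T)\star\sigma(\Psi',T')=\sigma(\Psi\Psi',T'T)\ .
\label{prod}
\ee
To see this, let $\Psi'=|u'\rangle\langle v'|$, $U'=X_++U$ and $V'=X_--V$. The integrand becomes
\[
16\,e^{\frac i2YZ}e^{iU'V'}\langle v|D(U')|\phi\rangle\langle\psi|D(V')|u'\rangle\ ,\qquad
|\phi\rangle=T\gamma D(X_-)|u\rangle\ ,\quad \langle\psi|=\langle v'|D(X_+)T'\gamma\ ,
\]
which is a Schwartz function of $(U',V')$. The Weyl quantization formula
\[
4\int\frac{d^4U'd^4V'}{(2\pi)^4}\,e^{iU'V'}\langle\psi|D(V')|u'\rangle\,D(U')=|u'\rangle\langle\psi|\gamma
\]
now gives \eqref{prod}.

Let $\cI_x$ be the linear span of the entire functions
\be
e^{jk}_{mn}[T]=\kappa^{\star j}\star\sigma\big(L_j^{-1}|m\rangle\langle n|L_k,\,T\big)\star\kappa^{\star k}\ ,\qquad T\in\cT\ ,
\ee
and put $\cA_x=\cP+\cI_x$. By \eqref{action}, $\cI_x$ is a $\cP$-bimodule. In particular
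\be
Z_A\star e^{jk}_{mn}[T]=-e^{jk}_{mn}\big[T\,\widehat{\pi^j(Y_A)}\big]\ ,\qquad
e^{jk}_{mn}[T]\star Z_A=-e^{jk}_{mn}\big[\widehat{\pi^k(Y_A)}\,T\big]\ .
\label{Zaction}
\ee

A function $f+\sum e^{jk}_{mn}[T^{jk}_{mn}]$ with $f\in\cP$ determines $f$ and all the entries $T^{jk}_{mn}$. Indeed, consider the two polynomials with operators $L_0^{-1}a_\a^*a_\a L_0$ (no sum). Acting on $e^{jk}_{mn}[T]$ from the left, they have eigenvalues $(m_1,m_2)$ if $j=0$ and $(-m_2-1,-m_1-1)$ if $j=1$. Acting from the right, they detect $(k,n)$ in the same way. On the other hand, no nonzero element of $\cP$ is annihilated by a nonzero polynomial. So the terms are linearly independent. Finally, if \eqref{sigma} vanishes with $u,v\neq0$, then $T=0$ by irreducibility of the $D(P)$.

We may therefore define
\be
e^{jk}_{mn}[T]\star e^{j'k'}_{m'n'}[T']=\delta^{kj'}\delta_{nm'}\,e^{jk'}_{mn'}[T'T]\ .
\label{matrix}
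\ee
This involves no choice of regularization. For $k=j'$ it is the convergent product \eqref{prod}, combined with $\kappa\star\kappa=1$. For $k\ne j'$ the right eigenvalues of the first factor differ from the left eigenvalues of the second, so associativity forces the product to vanish. By \eqref{matrix}, $\cI_x$ is the algebra of finite matrices over the opposite algebra of $\cT$. By \eqref{action}, $\cP$ acts on it by left and right multiplication with block diagonal matrices. Hence $\cA_x$ is associative and admissible.

From \eqref{sigma} one also finds
\be
\sigma(\Psi,T)^\dagger=\sigma(\Psi^*,\gamma T^*\gamma)\ ,\qquad \tau\pi\,\sigma(\Psi,T)=\sigma(\Psi^t,\gamma T^t\gamma)\ .
\ee
Here $t$ is the transposition on $\cF$ that implements $\tau\pi$ on polynomials; it has $a_1^t=-a_2^*$, $a_2^t=a_1^*$ and $L_j^t=L_{1-j}^{-1}$. Since $\kappa^\dagger=\kappa\star\Gamma$ and $\tau(\kappa)=\kappa$, both $\dagger$ and $\tau$ preserve $\cA_x$ and reverse products.

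By a smooth section of $\cI$ we mean a finite sum $\sum e^{jk}_{mn}[T^{jk}_{mn}(x)]$ whose entries are smooth and obey \eqref{T} locally uniformly, together with their derivatives. The definition of $L_j$ gives
\be
D_0\,e^{jk}_{mn}[T]=e^{jk}_{mn}[dT]\ ,\qquad D_0=d+[W_0,\,\cdot\,]_\star\ .
\label{D0}
\ee
In particular, $d$ obeys the Leibniz rule on smooth sections.

\section{Dressing Method and Solutions}

\subsection{The method}

Let $b^2=\pm1$, and write $\Pi_\pm=\frac12(1\pm b^2\Gamma)$ and $f\wedge g=f_1\star g_2-f_2\star g_1$. Since $S=S^++S^-$, $\tilde S=S^--S^+$ and $\bar b\,\Gamma=b(\Pi_+-\Pi_-)$, the equations \eqref{zeq} are equivalent to
\be
K\star S^\pm_\a=-S^\mp_\a\star K\ ,\qquad
S^\pm\wedge S^\pm=ibK\star\Pi_-\ ,\qquad
[S^+_\a,S^-_\b]_\star=-i\e_{\a\b}(1-bK\star\Pi_+)\ .
\label{pm}
\ee
The undeformed oscillators obey
\be
z^+_\a\star z^-_\b=M_{\a\b}+\tfrac i2\e_{\a\b}(J-1)\ ,\qquad
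z^-_\b\star z^+_\a=M_{\a\b}+\tfrac i2\e_{\a\b}(J+1)\ ,
\label{MJ}
\ee
where $M_{\a\b}=z^+_{(\a}z^-_{\b)}$ and $J=-\frac12(z_1\bar z_1+z_2\bar z_2)$. These generate rotations and time translations of $Z$, with $[J,z^\pm_\a]_\star=\pm z^\pm_\a$.

We take $K=K_c$, which obeys $K\star z^\pm=-z^\mp\star K$ because $C$ is independent of $Z$, and make the ansatz
\be
S^\pm_\a=G^{\pm1}\star z^\pm_\a\star G^{\pm1}\ .
\label{ansatz}
\ee
All powers are star powers. The ansatz was suggested by the planar Dunkl oscillator \cite{GIVZ}, whose radial part depends only on the sum of its two deformation parameters, and by the factorization of CMV matrices \cite{CMV}. We use no result from these papers.

Suppose that $G$ is invertible and obeys
\be
K\star G=G^{-1}\star K\ ,\quad J\star G=G^{-1}\star J\ ,\quad [M_{\a\b},G]_\star=0\ ,\quad G\star\Pi_-=\Pi_-\star G=\Pi_-\ ,
\label{G1}
\ee
\be
J\star(G^{-2}-G^2)=2bK\star\Pi_+\ ,\qquad z^\pm\wedge(G^{\pm2}\star z^\pm)=ibK\star\Pi_-\ .
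\label{G2}
\ee
Then \eqref{ansatz} solves \eqref{pm}. The first equation follows by moving $K$ through the three factors. For the second,
\[
S^\pm\wedge S^\pm=G^{\pm1}\star(ibK\star\Pi_-)\star G^{\pm1}=ibK\star\Pi_-\ ,
\]
since $\Pi_-$ commutes with $K$. For the third, $M_{\a\b}$ cancels and \eqref{MJ} gives
\[
\begin{aligned}
[S^+_\a,S^-_\b]_\star&=G\star z^+_\a\star z^-_\b\star G^{-1}-G^{-1}\star z^-_\b\star z^+_\a\star G\\
&=\tfrac i2\e_{\a\b}\left(J\star(G^{-2}-G^2)-2\right)=-i\e_{\a\b}(1-bK\star\Pi_+)\ .
\end{aligned}
\]

\subsection{Particle solutions of the Type A and Type B models}

Assume the hypotheses of (a). For a finite numerical matrix $X$, write $X[T]=\sum X^{jk}_{mn}e^{jk}_{mn}[T]$. In block form with respect to $(j,k)$, define
\be
\mathsf K=b\begin{pmatrix}0&c\\c^*&0\end{pmatrix}\ ,\qquad
\Sigma=\begin{pmatrix}-1&0\\0&1\end{pmatrix}\ ,\qquad R=\Sigma\,\mathsf K\ .
\ee
Then $bK=\mathsf K[1]$, and \eqref{Zaction} gives
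\be
J\star X[T]=(\Sigma X)[T(N+1)]\ ,\qquad X[T]\star J=(X\Sigma)[(N+1)T]\ .
\label{Jaction}
\ee
If $X$ is built from $c$ and $c^*$, then $b^2\Gamma$ acts on $X[p_r]$ from either side as $(-1)^r$, because $\gamma c=c\gamma=b^2c$. So $\Pi_+$ selects the even levels and $\Pi_-$ the odd ones. We set
\be
\rho=R\left[\frac{1+\gamma}{2(N+1)}\right]\ ,\qquad\text{so that}\qquad J\star\rho=-\rho\star J=bK\star\Pi_+\ .
\label{rho}
\ee

The matrix $R$ is normal, and its nonzero eigenvalues are $\pm ib$ times the singular values of $c$. They are real in the Type B model and lie in the segment $[-i,i]$ in the Type A model. Let $E_\lambda$ be the spectral projectors. For a continuous function $f$ on $\mathbb R\cup[-i,i]$ put
\be
f(\rho)=f(0)+\sum_{\lambda\ne0}E_\lambda\Big[\sum_{r\ \rm even}\Big(f\big(\tfrac{\lambda}{r+1}\big)-f(0)\Big)p_r\Big]\ .
\label{calc}
\ee
The sum over $\lambda$ is finite and each bracket is a bounded function of $N$, so $f(\rho)\in\cA_x$. By \eqref{matrix}, the map $f\mapsto f(\rho)$ turns pointwise products into star products. The solution is \eqref{ansatz} with
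\be
G=u(\rho)\ ,\qquad u(\lambda)=e^{-\frac12\operatorname{arsinh}\lambda}\ ,\qquad
G^{-1}=u(-\rho)\ ,\qquad G^{\pm2}=\sqrt{1+\rho^2}\mp\rho\ .
\label{G}
\ee

We verify \eqref{G1}. The first two relations hold because $\mathsf K$ and $\Sigma$ anticommute with $R$. The third holds because $M_{\a\b}$ is $\pi$-invariant and acts by an operator that commutes with $N$. The fourth holds because $G-1$ is supported on even levels.

The first relation in \eqref{G2} follows from \eqref{rho}. For the second, use \eqref{fock}, \eqref{Zaction} and
\[
\sum_\a a_\a p_ra_\a^*=(r+1)\,p_{r-1}\ ,\qquad \sum_\a a^*_\a p_ra_\a=(r+1)\,p_{r+1}\ ,
\]
to obtain
\be
\begin{aligned}
z^\pm\wedge\big(e^{01}_{mn}[p_r]\star z^\pm\big)&=\pm i(r+1)\,e^{01}_{mn}[p_{r\mp1}]\ ,\\
z^\pm\wedge\big(e^{10}_{mn}[p_r]\star z^\pm\big)&=\mp i(r+1)\,e^{10}_{mn}[p_{r\pm1}]\ ,\\
z^\pm\wedge\big(e^{jj}_{mn}[p_r]\star z^\pm\big)&=0\ .
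\end{aligned}
\ee
The element $\sqrt{1+\rho^2}-1$ is even in $R$, hence block diagonal, and $z^\pm\wedge z^\pm=0$. So only $\mp\rho$ contributes to \eqref{G2}. As $r$ runs over $0,2,4,\dots$, both $r+1$ and $r-1$ run over all the odd levels. Thus $z^\pm\wedge(\rho\star z^\pm)=\mp ibK\star\Pi_-$, which proves \eqref{G2}.

The entries of $K$ and $S_A-Z_A$ do not depend on $x$. By \eqref{D0}, the spacetime equations \eqref{xeq} hold with $W=W_0$.

It remains to check the kinematic conditions. The element $G$ commutes with $\Gamma$ by \eqref{G1}. Conjugating $\rho\star J=-bK\star\Pi_+$ gives $J\star\rho^\dagger=-bK\star\Pi_+$. Left multiplication by $J$ is injective on $\cI_x$, so $\rho^\dagger=-\rho$. If $\tau(K)=K$, the same argument with $\tau(J)=-J$ gives $\tau(\rho)=\rho$. Since $\overline{u(\lambda)}=u(\bar\lambda)$, the function $u$ is a uniform limit of real polynomials on $[-i,i]$ and on any bounded real interval. The corresponding symbols \eqref{calc} converge pointwise. Hence $G^\dagger=G^{-1}$, and $\tau(G)=G$ in the minimal case. Now $\dagger$ maps $z^\pm$ to linear combinations of $z^\mp$, and $\tau(z^\pm)=-iz^\pm$. So $S_A$ obeys the same conditions as $Z_A$. This proves (a).

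The Taylor series of $u$ has radius one, so for $\|c\|<1$ the solution is the sum of its weak field expansion. Observables built from $B$ alone agree with those of the holomorphic gauge. For example, $(B\star\pi(B))^{n}|_{Y=0}=8b^2\tr(cc^*)^n$.

\subsection{The scalar ground state}

Let $b=1$, $c=\mu|0\rangle\langle0|$ and $x=x_0$. Put $\xi_\pm=2i\,y^-z^\pm$ and $\varphi(\xi)=\sinh\xi/\xi$. Up to terms that contain $\bar\mu$, the solution is
\be
\begin{gathered}
K=4\mu\,e^{\xi_++\xi_-}\ ,\qquad K\star\Gamma=4\mu\,e^{\xi_+-\xi_-}\ ,\qquad \rho=-4\mu\,e^{\xi_+}\varphi(\xi_-)\ ,\\
S^-_\a=z^-_\a-4\mu\,z^-_\a e^{\xi_+}\varphi(\xi_-)\ ,\qquad
S^+_\a=z^+_\a-4\mu\,z^-_\a e^{\xi_+}\varphi'(\xi_-)\ .
\end{gathered}
\ee
The function $\varphi$ is a difference of two terms with poles, one from each source, and the poles cancel. These formulas can be checked without Section 3, using $[Z_A,f]_\star=-2i\partial^Z_Af$. At order $\mu$, the commutators in \eqref{pm} reduce to $\xi\varphi=\sinh\xi$, $(\xi\varphi)'=\cosh\xi$ and $(\xi\varphi)''=\sinh\xi$.

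\section{Obstructions in Twistor Space}

Fix $x$ and an admissible algebra $\cB$ containing $S^{(1)}_A$ as in (d). Consider the plane of linear polynomials whose operators are combinations of the $L_0^{-1}a_\a L_0$. A nonzero element $\eta$ of it has $[\eta,\eta^\dagger]_\star>0$, so it cannot depend on $\bar y$ alone. The plane therefore has a basis
\be
\eta_\a=\tfrac12\big(y_\a+Q_\a{}^{\bd}\bar y_{\bd}\big)\ ,\qquad \det Q=-1\ ,
\ee
where the last condition expresses $[\eta_1,\eta_2]_\star=0$. By construction
\be
\eta_\a\star e^{0k}_{0n}=0\ ,\qquad e^{j1}_{m0}\star\eta_\a=0\ .
\label{ann}
\ee
Put $\xi=2i\,\eta z$. By \eqref{rules}, $e^{01}_{00}=e^\xi h(z,\bar y)$ for some function $h$. The conditions \eqref{ann} force $h$ to be constant, and it is nonzero. Likewise $e^{10}_{00}$ is a nonzero multiple of $e^{\xi'}$, where $\xi'$ is built in the same way from the $L_0^{-1}a^*_\a L_0$. The polynomials $\xi$ and $\xi'$ are irreducible and not proportional.

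\subsection{The selection rule}

Let $\zeta_\a$ and $v_\a$ be the combinations of $Z_A$ and $S^{(1)}_A$ with the same coefficients as $\eta_\a$. The linearization of \eqref{zeq} gives
\be
[\zeta_1,v_2]_\star-[\zeta_2,v_1]_\star=\tfrac i2\left(bK_c-\bar bK_c\star\Gamma\right)\ .
\ee
Multiply from the left by $e^{00}_{0m}$ and from the right by $e^{11}_{n0}$. Both commute with $\zeta_\a$, so $w_\a=e^{00}_{0m}\star v_\a\star e^{11}_{n0}\in\cB$ obeys
\be
[\zeta_1,w_2]_\star-[\zeta_2,w_1]_\star=\tfrac i2\,c_{mn}\left(b\,e^{01}_{00}-(-1)^{|n|}\,\bar b\,e^{01}_{00}\star\Gamma\right)\ .
\label{sandwich}
\ee
By \eqref{ann}, $\eta_\a$ annihilates $w_\b$ from both sides. Then \eqref{point} gives $[\zeta_\a,w_\b]_\star=-2\eta_\a w_\b$, which vanishes at $Y=Z=0$ because $w_\b$ is analytic there. At this point $e^{01}_{00}$ and $e^{01}_{00}\star\Gamma$ take the same nonzero value. So \eqref{sandwich} requires $b^2=(-1)^{|n|}$ whenever $c_{mn}\ne0$, that is, $\gamma c=b^2c$.

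\subsection{The Vasiliev gauge}

Suppose now that $Z^AS^{(1)}_A=0$. We shall show that $\cB$ then contains an inverse of a polynomial that annihilates $e^\xi$.

We have $K_c=F(z,\bar y)e^\xi+F'(z,\bar y)e^{\xi'}$ with polynomials $F\ne0$ and $F'$. Let $F_l$ and $F'_l$ be their parts of degree $l$ in $z$. By the Poincar\'e lemma, the unique analytic solution in this gauge has
\be
S^{(1)}_\a=-b\,z_\a\sum_l\left(F_l\,g_{l+1}(\xi)+F'_l\,g_{l+1}(\xi')\right)\ ,\qquad g_l(\xi)=\int_0^1dt\,t^le^{t\xi}\ .
\label{SV}
\ee
The space $\cB$ contains $1$, $e^\xi$ and $e^{\xi'}$, and is stable under differential operators with polynomial coefficients. Hence
\[
I=\{q\in\mathbb C[Y,Z]\ :\ q\,g_0(\xi)\in\cB\}
\]
is an ideal for the pointwise product. We prove in three steps that $1\in I$.

First, $\xi g_0=e^\xi-1$ and $\xi g_l=e^\xi-lg_{l-1}$ for $l\ge1$. Thus $\xi\in I$. Let $d$ be the largest $l$ with $F_l\ne0$, and multiply $S^{(1)}_1$ by $\xi^{d+1}\xi'^{\,s}$ with $s$ large. Modulo polynomial multiples of $1$, $e^\xi$ and $e^{\xi'}$, only the term with $F_d$ survives. So $I$ contains $q_0=z_1F_d\,\xi'^{\,s}$. This polynomial is not divisible by $\xi$, because $z_1F_d$ is independent of $y$.

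Second, use the coordinates $\chi=(z_1,z_2,\eta_1,\eta_2)$ and $(\bar y,\bar z)$. Then $\xi$ is a nondegenerate quadratic form in $\chi$. It is invariant under the group $SO(4,\mathbb C)\times\mathbb C^4$ of rotations of $\chi$ and translations of $(\bar y,\bar z)$. The generators of this group annihilate $g_0(\xi)$, so they preserve $I$. They do not raise degrees, so the group preserves $I$ as well. The set $\{\xi=0,\ \chi\ne0\}$ is a single orbit, on which $q_0$ does not vanish identically. The zero set of $I$ therefore lies in $\{\chi=0\}$. By the Nullstellensatz, $I$ contains all monomials in $\chi$ of sufficiently high degree.

Third, for a monomial $q(\chi)$ of degree $l$,
\[
\sum_{a=1}^4\frac{\partial}{\partial\chi_a}\big(\chi_a\,q\,g_0\big)=(l+4)\,q\,g_0+2q\,\xi g_1=(l+2)\,q\,g_0+2q\,e^\xi\ .
\]
If $I$ contains all monomials of degree $l+1$, it thus contains all of degree $l$. By descent, $g_0(\xi)\in\cB$.

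Now let $\Xi=2i\,\eta^\a\star z_\a$. From \eqref{rules},
\be
e^{t\xi}\star\eta_\a=(1-t)\,\eta_\a e^{t\xi}\ ,\qquad
e^{t\xi}\star\Xi=\left((1-t)^2\xi-2(1-t)\right)e^{t\xi}=\partial_t\left((1-t)^2e^{t\xi}\right)\ .
\ee
Hence $g_0\star\Xi=-1$. But $\Xi\star e^\xi=0$ by \eqref{ann}, since $\eta$ and $z$ commute. Associativity gives
\be
-e^\xi=(g_0\star\Xi)\star e^\xi=g_0\star(\Xi\star e^\xi)=0\ ,
\ee
a contradiction. This proves (d).

The connection \eqref{SV} is itself entire, in agreement with \cite{IS17,ISS}. What fails is its product with the particle state, which first enters the equations at second order. The argument uses only first order fields, so it cannot be avoided by a nonlinear redefinition of the initial data.

\section{The Perturbation Scheme to All Orders}

\subsection{Gauge functions and Fronsdal fields}

A gauge function $H$ acts by $W\to H^{-1}\star(dH+W\star H)$ and by conjugation on $K$ and $S_A$. For $H=\exp_\star\Lambda$, the function $f=Z^AS_A$ changes at lowest order by $-2i\mathcal N\Lambda$, where $\mathcal N=Z^A\partial^Z_A$. Given $n\ge1$, define a polynomial $q_n$ by
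\be
1-t\,q_n(t)=\prod_{l=1}^n\Big(1-\frac tl\Big)\ .
\ee
Start from the solution (a), and suppose that $f=O(Z^{n+1})$ has been achieved below order $r$ in $c$. Apply $\exp_\star\Lambda^{(r)}$ with
\be
\Lambda^{(r)}=\frac1{2i}\,q_n(\mathcal N)f^{(r)}\ .
\label{Lambda}
\ee
This is a smooth section of $\cI$, because $\cI_x$ is stable under differential operators with polynomial coefficients. Lower orders are unchanged, and $f^{(r)}$ becomes $\prod_l(1-\mathcal N/l)f^{(r)}$. Since $f^{(r)}$ vanishes at $Z=0$, this is $O(Z^{n+1})$. The kinematic conditions imply that $f$ commutes with $\Gamma$, that $f^\dagger=f$, and in the minimal model that $\tau(f)=-f$. So \eqref{Lambda} is an allowed gauge parameter. Induction on $r$ proves the perturbative statement in (b).

For $n=r=1$ the exponential converges. We have $\Lambda^{(1)}=\frac1{2i}Z^AS^{(1)}_A$ with $S^{(1)\pm}_\a=\mp\frac12\{z^\pm_\a,\rho\}_\star$. By \eqref{point}, \eqref{action} and \eqref{rho}, $\Lambda^{(1)}$ is a finite matrix. Its entries are sums, with smooth coefficients, of products of $(1+\gamma)/(N+1)$ with at most two oscillators. Such operators are bounded and change $N$ by at most two. Locally uniformly in $x$, the $l$th power of $\Lambda^{(1)}$ thus has norm at most $(\mathrm{const})^l$, and it changes $N$ by at most $2l$. The exponential series and its derivatives therefore satisfy \eqref{T} with $d=0$. So $H=\exp_\star\Lambda^{(1)}$ is an exact gauge function, with $H-1$ a smooth section of $\cI$ and $H^\dagger=H^{-1}$. The transformed exact solution has $f^{(1)}=O(Z^2)$.

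This is the relaxed Vasiliev gauge of \cite{DIS19}, and we recall why it suffices. The entire parameter $\Lambda'=\frac1{2i}\int_0^1\frac{dt}t\,f^{(1)}(tZ;Y)$ takes the linearized solution to the Vasiliev gauge, and only products with polynomials are needed to apply it. It is $O(Z^2)$, while $D_0$ contains at most one $Z$-derivative. Hence it does not change $W^{(1)}|_{Z=0}$. The central on-mass-shell theorem \cite{V99} states that, for an analytic linearized solution in the Vasiliev gauge, $W^{(1)}|_{Z=0}$ and $C$ obey the canonical unfolded Fronsdal equations. This completes the proof of (b).

The Lorentz covariant connection of \cite{V99,ISS} differs from $W$ by the spin connection times polynomials and bilinears in $S_A$. It lies in $\cA_x$ too, so the full generating function of the spacetime gauge fields is entire.

\subsection{Uniqueness}

The formulas of Section 4 remain valid as formal power series when $c$ is a formal series of data with $\gamma c=b^2c$ and no constant term. Suppose that a solution as in (c) agrees with such a solution below order $r$. The difference $(\delta K,\delta S_A)$ at order $r$ solves the linearized equations. We remove it in two steps, and (c) follows by induction.

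\paragraph{The zero-form.} We have $\delta K\star Z_A=\pi(Z_A)\star\delta K$. By \eqref{Zaction}, an entry $T$ with $j=k$ obeys $(N+1)T=-T(N+1)$ and vanishes. An entry with $j\ne k$ commutes with all oscillators and is a number. With the kinematic conditions, this gives $\delta K=K_{c'}$ for a particle datum $c'$. Part (d) gives $\gamma c'=b^2c'$. Adding $c'$ to the data at order $r$, we may assume that $\delta K=0$.

\paragraph{The connection.} The remaining equations say that $Z_A\mapsto\delta S_A$ extends to a derivation $\delta$ from the Weyl algebra of $Z$ into $\cI_x$. We show that it is inner.

By \eqref{Jaction}, $[J,\,\cdot\,]_\star$ multiplies $e^{jk}_{mn}[p_sTp_{s'}]$ by an integer, which we call its weight. The weight has modulus at least two if $j\ne k$. Division by nonzero weights preserves \eqref{T}. After subtracting an inner derivation, we may therefore assume that $\delta(J)$ has weight zero. Applying $\delta$ to $[J,z^\pm]_\star=\pm z^\pm$ gives
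\[
[J,\delta(z^\pm)]_\star\mp\delta(z^\pm)=[z^\pm,\delta(J)]_\star\ .
\]
The right side has weight $\pm1$ and the left side has no component of that weight, so both vanish. Thus $\delta(z^\pm)$ has weight $\pm1$, and only entries with $j=k$ occur.

By \eqref{Zaction}, each such entry defines a derivation $\delta'$ from the oscillator algebra into $\cT$, such that $\delta'(a_\a)$ lowers $N$ by one and $\delta'(a^*_\a)$ raises it by one. In particular $\delta'(a_\a)|0\rangle=0$. So $Tw|0\rangle=\delta'(w)|0\rangle$, for polynomials $w$ in the oscillators, defines an operator $T$. It preserves $N$ and obeys $[T,w]=\delta'(w)$. On the level $s\ge1$,
\[
Tp_s=\frac1s\sum_\a\big(a_\a^*Ta_\a+\delta'(a^*_\a)\,a_\a\big)p_s\ .
\]
The first term has norm at most $\|Tp_{s-1}\|$, because $\psi\mapsto s^{-1/2}(a_1\psi,a_2\psi)$ is an isometry on this level. The second grows at most polynomially in $s$. Hence $T\in\cT$.

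Collecting the entries gives $\delta S_A=[Z_A,\Lambda]_\star$ with $\Lambda\in\cI_x$. The kinematic conditions allow us to replace $\Lambda$ by its anti-Hermitian part commuting with $\Gamma$. The gauge function $\exp_\star(-\Lambda)$ then removes $\delta S_A$. This proves (c).

\end{document}
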